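# Global rigidity of inversive distance circle packings in all three geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo and Xu proved that Euclidean and hyperbolic inversive distance circle packings satisfying a structure condition are determined by their cone angles. We prove a global rigidity theorem in the remaining geometry, for convex packings on spherical cone surfaces with cone angles at most 2π. The energy is not concave there, and we replace the variational principle by a maximum principle. For tangent circles we also determine the set of cone angles. In Euclidean and hyperbolic geometry we extend global rigidity beyond the structure condition.

## 1. Introduction

Fix a simplicial triangulation $(V,E,F)$ of a closed connected surface $\Sigma$, and inversive distances $I:E\to(-1,\infty)$. Radii $r_i>0$ define edge lengths by

$$
\begin{aligned}
l_{ij}^2&=r_i^2+r_j^2+2I_{ij}r_ir_j &&\text{(Euclidean)},\\
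\cosh l_{ij}&=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j &&\text{(hyperbolic)},\\
\cos l_{ij}&=\cos r_i\cos r_j-I_{ij}\sin r_i\sin r_j &&\text{(spherical)}.
\end{aligned}
$$

We call $r$ a *packing* if the strict triangle inequalities hold in every face. In the spherical case we also require $r_i,l_{ij}\in(0,\pi)$ and all perimeters less than $2\pi$. Gluing the triangles gives a surface with cone angle $a_i$ at the vertex $i$. The *structure condition* on a triangle is

$$I_{jk}+I_{ij}I_{ik}\ge0\quad\text{at each of its three corners } i. \tag{S}$$

It holds whenever $I\ge0$.

### Previous results

In Euclidean and hyperbolic geometry, the Andreev–Thurston theorem [T] treats $I\in[0,1]$. For $I\ge0$, Guo [G] proved that the cone angles determine the packing locally, up to scale in the Euclidean case. Luo [L] proved this globally. Xu [X], using an observation of Z. Zhou, extended the global theorem to all $I>-1$ satisfying (S).

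In spherical geometry, Ma and Schlenker [MS] showed that rigidity fails in general. When **all cone angles equal $2\pi$**, rigidity up to Möbius transformations is known for several classes of convex packings. This is due to Bowers–Bowers–Pratt [BBP], Bobenko–Lutz [BL] and, most recently, Bowers–Bowers–Lutz [BBL].

For cone angles less than $2\pi$, Luo and Tian [LT] proved uniqueness in a smooth conformal class. Izmestiev, Prosanov and Wu [IPW] proved the analogue for vertex scaling, where there are no circles. Bobenko and Lutz [BL] remark that an extension to disjoint circles seems possible. Nie [N] obtains spherical rigidity by prescribing total geodesic curvatures instead of cone angles. I know of no general rigidity theorem for spherical circle packings with prescribed cone angles less than $2\pi$, even for tangent circles.

### New results

Call a packing **monotone** if $\partial l_{ij}/\partial r_i>0$ for every ordered edge. In spherical geometry this means $\cot r_j+I_{ij}\cot r_i>0$. It is automatic if $I\ge0$ and all radii are less than $\pi/2$.

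Call a spherical packing **convex** if $\partial a_i/\partial r_j\ge0$ for every ordered edge. It is **strictly convex at $i$** if the inequality is strict for all neighbours $j$ of $i$. This is local convexity of the circle polyhedron, also called the weighted Delaunay condition (see §3). For monotone packings satisfying (S), convexity is automatic on every edge with $I_{ij}\le1$.

**Theorem A.** *Let $\Sigma=S^2$ and let (S) hold in every triangle. Let $r,r'$ be monotone convex spherical packings with the same cone angles $a_i\le2\pi$. Assume both are strictly convex at each vertex with $a_i=2\pi$.*

1. *If at least three cone angles are less than $2\pi$, then $r=r'$.*
2. *If all cone angles equal $2\pi$, the two packings differ by a Möbius transformation.*

Overlapping, tangent and separated circles may occur together. By Gauss–Bonnet, the sphere is the only orientable surface with such cone angles. Part 1 is the main result. Part 2 overlaps with [BBP, BBL], but does not require the faces to have orthocircles.

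**Corollary.** *For $I\ge0$, a convex spherical packing of $S^2$ with radii less than $\pi/2$ and cone angles less than $2\pi$ is determined, among such packings, by its cone angles. For Thurston's range $I\in[0,1]$, the word "convex" can be omitted.*

For tangent circles we obtain both halves of the Andreev–Thurston theorem, and radii may exceed $\pi/2$. Here $I\equiv1$, $l_{ij}=r_i+r_j$, and the space of packings is

$$\Omega=\{r\in(0,\pi)^V:\ r_i+r_j+r_k<\pi\text{ for all }ijk\in F\}.$$

Put $A(a)=4\pi-\sum_i(2\pi-a_i)$, the area prescribed by Gauss–Bonnet.

**Theorem B.** *Let $\Sigma=S^2$. Consider the set of $r\in\Omega$ whose cone angles are all at most $2\pi$, with at least three less than $2\pi$. The map $r\mapsto a$ is a homeomorphism from this set onto the convex set*

$$\mathcal P=\{a\in(0,2\pi]^V:\ 0<A(a)<2\min_i a_i\}.$$

These are the Troyanov–Luo–Tian inequalities of the smooth theory. The triangulation imposes no further condition.

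In the two original geometries, put $s_i=r_i$ (Euclidean) or $s_i=\tanh(r_i/2)$ (hyperbolic). Call a packing **balanced** if $s_i+I_{ij}s_j>0$ for every ordered edge of every triangle in which (S) fails.

**Theorem C.** *For any $\Sigma$ and any $I:E\to(-1,\infty)$, two balanced hyperbolic packings with the same cone angles are equal. Two balanced Euclidean packings with the same cone angles are proportional.*

If (S) holds everywhere, every packing is balanced. So Theorem C contains the cone-angle rigidity theorems of Guo, Luo and Xu.

Section 6 shows that convexity, monotonicity, the bound $2\pi$ and the three cone points are each needed in Theorem A(1), and that the threshold in Theorem C is sharp. We do not determine the set of cone angles for general $I$.

**Method.** On each triangle, two spherical packings differ by a Möbius transformation. We measure how far it moves the centre of the ball $\mathbb H^3$ and study the triangles where this displacement is largest. The idea is modelled on Obata-type uniqueness arguments for conformal metrics, and the final count is in the spirit of Cauchy's rigidity proof.

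## 2. The geometry at one vertex

### Flowers

Fix $n\ge3$ and $n$-periodic real sequences $e_j$ and $\gamma_j\ge0$, indexed by $j\in\mathbb Z$. A **flower** is an $n$-periodic sequence $z$ of positive numbers such that

$$m_j^2:=z_j^2+e_j>0,\qquad Q_j:=m_j^2m_{j+1}^2-(z_jz_{j+1}-\gamma_j)^2>0 .$$

Take $m_j>0$. Define $\alpha_j\in(0,\pi)$ and the total angle $\Theta(z)$ by

$$m_jm_{j+1}\cos\alpha_j=z_jz_{j+1}-\gamma_j,\qquad \Theta(z)=\alpha_1+\dots+\alpha_n. \tag{1}$$

Let $\mathbb R^{2,1}$ have signature $(+,+,-)$. Put $p=(0,0,1)$, let $\mathbb H^2$ be the sheet of $\langle q,q\rangle=-1$ containing $p$, and write $[\cdot,\cdot,\cdot]$ for the determinant. A **development** of $z$ is a sequence

$$X_j=(u_j,v_j,z_j)=(m_j\cos\varphi_j,\ m_j\sin\varphi_j,\ z_j),\qquad \varphi_{j+1}=\varphi_j+\alpha_j .$$

It satisfies

$$\langle X_j,X_j\rangle=e_j,\quad \langle X_j,X_{j+1}\rangle=-\gamma_j,\quad \langle X_j,p\rangle=-z_j,\quad [X_j,X_{j+1},p]=\sqrt{Q_j}.$$

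With $h_j=z_j/m_j$, put

$$
\begin{aligned}
t_j^+&=e_jz_{j+1}+\gamma_jz_j=m_j^2m_{j+1}(h_{j+1}-h_j\cos\alpha_j),\\
t_j^-&=e_jz_{j-1}+\gamma_{j-1}z_j=m_j^2m_{j-1}(h_{j-1}-h_j\cos\alpha_{j-1}).
\end{aligned}\tag{2}
$$

Differentiating (1), and expanding the determinant with $\varphi_j=0$, gives

$$w_j:=-m_j^2\frac{\partial\Theta}{\partial z_j}=\frac{t_j^+}{\sqrt{Q_j}}+\frac{t_j^-}{\sqrt{Q_{j-1}}}=\frac{m_j^2\,[X_{j-1},X_j,X_{j+1}]}{\sqrt{Q_{j-1}Q_j}}. \tag{3}$$

A flower is **convex** if all $w_j\ge0$, and **strictly convex** if all $w_j>0$.

If $e_j\ge0$, then $t_j^\pm\ge0$, so $w_j\ge0$ automatically. To treat $e_j<0$, put $\Delta_j=\gamma_j^2-e_je_{j+1}$. Direct expansion gives

$$(t_j^+)^2-e_jQ_j=\Delta_jm_j^2,\qquad (t_j^-)^2-e_jQ_{j-1}=\Delta_{j-1}m_j^2. \tag{4}$$

We always assume that some flower exists. Then $e_j<0$ forces $\Delta_{j-1},\Delta_j>0$. In that case define

$$\tau_j^+=\frac{t_j^+}{m_j\sqrt{\Delta_j}},\qquad \tau_j^-=\frac{t_j^-}{m_j\sqrt{\Delta_{j-1}}},\qquad L_j(z)=m_j(\tau_j^++\tau_j^-).$$

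By (4), $|\tau_j^\pm|<1$ and $w_j=\sqrt{|e_j|}\,\big(f(\tau_j^+)+f(\tau_j^-)\big)$, where $f(\tau)=\tau/\sqrt{1-\tau^2}$ is odd and increasing. Hence **$w_j$ has the sign of $L_j(z)$**. The function $L_j$ is linear in $(z_{j-1},z_j,z_{j+1})$, and its coefficients of $z_{j\pm1}$ are negative.

### Comparison

The first lemma adapts two known ideas: Delaunay inequalities prevent degeneration [GLSW], and they yield a comparison principle [LXZ].

**Lemma 1.** *Let $y$ be a convex flower. Let $z\ge y$ be an $n$-periodic sequence with $L_j(z)\ge0$ whenever $e_j<0$. Then $z$ is a flower and $\Theta(z)\le\Theta(y)$. The inequality is strict if $y$ is strictly convex and $z\ne y$.*

*Proof.* Along the segment from $y$ to $z$, the entries and all $m_j^2$ stay positive, and all $L_j$ stay nonnegative. By (3), it suffices to show that no $Q_j$ vanishes. Suppose one does, and consider the first such point. There $\alpha_j\in\{0,\pi\}$.

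No angle can equal $\pi$ at this point. Indeed, consider the quadratic form

$$m_j^2\xi^2+2m_jm_{j+1}\cos\alpha_j\,\xi\eta+m_{j+1}^2\eta^2=e_j\xi^2-2\gamma_j\xi\eta+e_{j+1}\eta^2+(z_j\xi+z_{j+1}\eta)^2 .$$

For $\xi,\eta>0$ it is positive at $y$ and nondecreasing along the segment. If $\alpha_j=\pi$, it would vanish at $(m_{j+1},m_j)$.

So $\alpha_j=0$. If $h_j=h_{j+1}$, then $t_j^+=t_{j+1}^-=0$, and (4) gives $\Delta_j=0$. Thus $e_j,e_{j+1}\ge0$, and (2) forces $e_j=e_{j+1}=\gamma_j=0$. Then $Q_j$ vanishes identically, which is impossible.

Suppose $h_j>h_{j+1}$; the other case is its mirror image. Then $t_j^+<0$, so $e_j<0$, and $\tau_j^+=-1$ by (4). Now $L_j\ge0$ gives $\tau_j^-\ge1$. Since $Q_{j-1}\ge0$, (4) gives $Q_{j-1}=0$. Hence $\alpha_{j-1}=0$, and $t_j^->0$ gives $h_{j-1}>h_j$. Repeating this argument contradicts periodicity. ∎

### Displacement

**Lemma 2.** *Let $z,y$ be flowers and $X$ a development of $z$. For each $j$ there is a unique $q_j\in\mathbb R^{2,1}$ with*

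$$\langle q_j,q_j\rangle=-1,\quad \langle X_j,q_j\rangle=-y_j,\quad \langle X_{j+1},q_j\rangle=-y_{j+1},\quad [X_j,X_{j+1},q_j]>0 .$$

*Moreover $q_j\in\mathbb H^2$.*

*Proof.* Define $N\neq0$ by $\langle N,\cdot\rangle=[X_j,X_{j+1},\cdot]$. Then $\langle N,N\rangle=\Delta_j$ and $\langle N,p\rangle>0$. The two linear equations define a line parallel to $N$. On this line, the Gram determinant gives

$$\langle N,q\rangle^2=Q_j(y)+\Delta_j(\langle q,q\rangle+1).$$

If $\Delta_j\ge0$, there is a nonzero $x=\xi X_j+\eta X_{j+1}$ with $\langle x,x\rangle\le0$. Since $\gamma_j\ge0$, we may take $\xi,\eta\ge0$. Then $\langle x,p\rangle<0$, and $\langle x,q\rangle<0$ on the whole line.

If $\Delta_j\ne0$, then $\langle N,q\rangle$ is a nonconstant affine function on the line, and $q_j$ is the point where it equals $\sqrt{Q_j(y)}$. If $\Delta_j=0$, then $x$ is a multiple of $N$, so $\langle N,q\rangle$ is a positive constant on the line. Then $\langle q,q\rangle$ is a nonconstant affine function, and $q_j$ is the point where it equals $-1$.

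Finally, $p$ and $q_j$ have inner products of the same sign with a nonzero causal vector: $x$ if $\Delta_j\ge0$, and $N$ otherwise. So $q_j\in\mathbb H^2$. ∎

Put $d_j=\operatorname{dist}_{\mathbb H^2}(p,q_j)$. This sequence is $n$-periodic.

Let $Y$ be a development of $y$. The linear map $(X_j,X_{j+1},q_j)\mapsto(Y_j,Y_{j+1},p)$ lies in $SO^+(2,1)$. It sends $p$ to the point given by Lemma 2 with $z$ and $y$ exchanged. So $d_j$ is symmetric in $z$ and $y$.

### The maximum principle

**Lemma 3.** *Let $z,y$ be convex flowers with $\Theta(z)=\Theta(y)=\theta\le2\pi$, both strictly convex if $\theta=2\pi$. Suppose $d_0=\max_jd_j>0$ and*

$$q_0=\lambda p+c_0X_0+c_1X_1\quad\text{with } c_0c_1\ge0.$$

*Then $\theta=2\pi$ and $q_j=q_0$ for all $j$.*

*Proof.* We have $\lambda=[X_0,X_1,q_0]/[X_0,X_1,p]>0$. Exchanging $z$ and $y$ replaces $(c_0,c_1)$ by $-(c_0,c_1)/\lambda$, so we may assume $c_0,c_1\ge0$. After rotating the development,

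$$q:=q_0=(\sinh\sigma,0,\cosh\sigma),\qquad \sigma=d_0,\qquad \varphi_0\le0\le\varphi_1 .$$

Put

$$\zeta_j=-\langle X_j,q\rangle=z_j\cosh\sigma-m_j\cos\varphi_j\sinh\sigma,\qquad D_j=[X_j,X_{j+1},q].$$

**Step 1: $D_j>0$ whenever $[\varphi_j,\varphi_{j+1}]$ meets $[-\pi,\pi]$.**

Let $\ell_j$ be the linear function on $\mathbb R^2$ whose graph is spanned by $X_j$ and $X_{j+1}$. Then $D_j/\sqrt{Q_j}=\cosh\sigma-\ell_j(1,0)\sinh\sigma$. By (2) and (3),

$$(\ell_j-\ell_{j-1})(\cos\varphi,\sin\varphi)=\frac{w_j}{m_j}\sin(\varphi-\varphi_j).$$

Therefore

$$\frac{D_j}{\sqrt{Q_j}}-\frac{D_{j-1}}{\sqrt{Q_{j-1}}}=\frac{w_j}{m_j}\sin\varphi_j\sinh\sigma .$$

Since $D_0>0$ and $w_j\ge0$, the claim follows by induction in both directions.

**Step 2: $y_j\le\zeta_j$ whenever $|\varphi_j|\le\pi$.**

Equality holds for $j=0,1$. Suppose $j\ge1$, $\varphi_{j+1}\le\pi$ and $y_j\le\zeta_j$. The vector $\delta=q_j-q$ satisfies

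$$\langle\delta,X_j\rangle=\zeta_j-y_j\ge0,\qquad \langle\delta,p\rangle=\cosh d_0-\cosh d_j\ge0,\qquad \langle\delta,q\rangle\le0 .$$

The last inequality is strict unless $\delta=0$. Comparing coordinates gives the identity

$$(v_j\sinh\sigma)\,X_{j+1}=(v_{j+1}\sinh\sigma)\,X_j-\sqrt{Q_j}\,q+D_j\,p .$$

Pair it with $\delta$. All three terms on the right are nonnegative. If $v_j>0$, we get $\zeta_{j+1}-y_{j+1}=\langle\delta,X_{j+1}\rangle\ge0$. If $v_j=0$, we get $\delta=0$, with the same conclusion. Negative indices are handled by reflection.

**Step 3: a comparison flower.**

Put $\omega=\theta/2$. If $\varphi_1>\omega$, then $|\varphi_{1-n}|=\theta-\varphi_1<\varphi_1<\pi$. Step 2 would then give

$$y_1=y_{1-n}\le\zeta_{1-n}<\zeta_1=y_1 .$$

So $\varphi_1\le\omega$, and likewise $\varphi_0\ge-\omega$. We can therefore choose $n$ consecutive indices $b,\dots,k$, including $0$ and $1$, on which $|\varphi_j|\le\omega$.

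Let $\tilde z$ be the $n$-periodic extension of $\zeta_b,\dots,\zeta_k$. By Step 2, $\tilde z\ge y$. Since

$$\cos\varphi_b-\cos(\varphi_b+\theta)=2\sin\omega\,\sin(\varphi_b+\omega)\ge0,$$

we have $\tilde z_{k+1}=\zeta_b\le\zeta_{k+1}$. Similarly $\tilde z_{b-1}\le\zeta_{b-1}$.

The boost taking $q$ to $p$ sends $X_j$ to

$$\tilde X_j=(\tilde u_j,v_j,\zeta_j),\qquad \tilde u_j=u_j\cosh\sigma-z_j\sinh\sigma .$$

By Step 1, $[\tilde X_j,\tilde X_{j+1},p]=D_j>0$ for $b-1\le j\le k$. So (3) and (4) apply to the triples $\tilde X_{j-1},\tilde X_j,\tilde X_{j+1}$ for $b\le j\le k$. Their determinants are nonnegative, since the boost preserves determinants. For such $j$ with $e_j<0$, it follows that

$$L_j(\tilde z)\ge L_j(\zeta_{j-1},\zeta_j,\zeta_{j+1})\ge0 .$$

By Lemma 1, $\tilde z$ is a flower and

$$\Theta(\tilde z)\le\Theta(y)=\theta. \tag{5}$$

**Step 4: the case $\theta=2\pi$.**

Here $X$ is periodic, so $\tilde z=\zeta$ and $\tilde X$ is a periodic development of $\tilde z$. Thus $\Theta(\tilde z)$ is a positive multiple of $2\pi$, and equality holds in (5). Lemma 1 gives $y=\zeta$. Since all $D_j>0$, uniqueness in Lemma 2 gives $q_j=q$ for all $j$.

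**Step 5: the case $\theta<2\pi$ is impossible.**

For $b\le j\le k$ write $(\tilde u_j,v_j)=\tilde m_j(\cos\tilde\varphi_j,\sin\tilde\varphi_j)$. Choose $\tilde\varphi_j\in[0,\pi]$ for $j\ge1$ and $\tilde\varphi_j\in[-\pi,0]$ for $j\le0$. Each difference $\tilde\varphi_{j+1}-\tilde\varphi_j$ lies in $[-\pi,2\pi]$ and is congruent modulo $2\pi$ to $\alpha_j(\tilde z)\in(0,\pi)$. So it equals that angle, and

$$\Theta(\tilde z)=\tilde\varphi_k-\tilde\varphi_b+\tilde\alpha,\qquad\text{where }\tilde\alpha=\alpha_k(\tilde z).$$

For $b\le j\le k$ we also have

$$u_j-\tilde u_j=(z_j+\zeta_j)\tanh(\sigma/2)>0. \tag{6}$$

Hence $\tilde\varphi_k\ge\varphi_k$ and $\tilde\varphi_b\le\varphi_b$. Together with (5), this gives

$$\tilde\alpha\ \le\ \alpha^*:=\theta-\tilde\varphi_k+\tilde\varphi_b\ \le\ \theta-\varphi_k+\varphi_b=\alpha_k<\pi. \tag{7}$$

Define

$$
\begin{aligned}
P_k&=m_k\sin(\omega-\varphi_k)=u_k\sin\omega-v_k\cos\omega\ge0,\\
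P_b&=m_b\sin(\omega+\varphi_b)=u_b\sin\omega+v_b\cos\omega\ge0,
\end{aligned}
$$

and define $\tilde P_k,\tilde P_b$ by the same expressions in $\tilde X$. Since $\sin\omega>0$, (6) gives $\tilde P_k<P_k$ and $\tilde P_b<P_b$.

The quantity $u_ku_b-v_kv_b-z_kz_b+\gamma_k$ is unchanged by the boost. Put $\psi=\tilde\varphi_k+\tilde\varphi_b\in[-\pi,\pi]$. By (1), this invariance reads

$$2P_kP_b=m_km_b\big(\cos(\varphi_k+\varphi_b)-\cos\alpha_k\big)=\tilde m_k\tilde m_b(\cos\psi-\cos\tilde\alpha).$$

The left side is nonnegative, so $|\psi|\le\tilde\alpha\le\alpha^*$. Thus $\omega-\tilde\varphi_k=(\alpha^*-\psi)/2$ and $\omega+\tilde\varphi_b=(\alpha^*+\psi)/2$ lie in $[0,\pi]$, and $\tilde P_k,\tilde P_b\ge0$. By (7),

$$2P_kP_b\le\tilde m_k\tilde m_b(\cos\psi-\cos\alpha^*)=2\tilde P_k\tilde P_b<2P_kP_b ,$$

a contradiction. ∎

## 3. Proof of Theorem A

For $W\subset V$, let $F_W$ be the set of triangles with a vertex in $W$.

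**Lemma 4.** *If $\Sigma=S^2$, $W\ne\emptyset$ and $|V\setminus W|\ge3$, then $|F_W|\ge2|W|+1$.*

*Proof.* The simple plane graph induced on $V\setminus W$ has at most $2|V\setminus W|-4$ faces. At least one of them contains a vertex of $W$. So at most $2|V\setminus W|-5$ triangles miss $W$. Subtract this from $|F|=2|V|-4$. ∎

### From packings to flowers

We use the standard model of discs as unit spacelike vectors in $\mathbb R^{3,1}$. Place a positively oriented triangle $T=ijk$ of the packing $r$ on the unit sphere, with vertices $\nu_i,\nu_j,\nu_k$. Put

$$o=(0,0,0,1),\qquad C_i=(\nu_i/\sin r_i,\ \cot r_i).$$

Then

$$\langle C_i,C_i\rangle=1,\quad \langle C_i,C_j\rangle=-I_{ij},\quad \langle C_i,o\rangle=-\cot r_i,\quad \det(C_i,C_j,C_k,o)>0 .$$

Orient $C_i^\perp\cong\mathbb R^{2,1}$ by $\det(C_i,\cdot,\cdot,\cdot)$. This space contains

$$X_j=C_j+I_{ij}C_i,\qquad X_k=C_k+I_{ik}C_i,\qquad p=\sin r_i\,(o+\cot r_i\,C_i),$$

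and $\langle p,p\rangle=-1$. The orthogonal complement of $C_i$ and $p$ is the tangent plane of the sphere at $\nu_i$. The projections of $X_j$ and $X_k$ to it point along the edges $ij$ and $ik$.

Number the neighbours of $i$ cyclically. Computing inner products shows that

$$e_j=1-I_{ij}^2,\qquad \gamma_j=I_{j,j+1}+I_{ij}I_{i,j+1},\qquad z_j=\sin r_i\,(\cot r_j+I_{ij}\cot r_i)$$

define a flower whose angles $\alpha_j$ are the corner angles at $i$. Here $\gamma_j\ge0$ is (S), and $z_j>0$ is monotonicity. Thus $\Theta(z)=a_i$.

Only $z_j$ depends on $r_j$, and $\partial z_j/\partial r_j<0$. So $\partial a_i/\partial r_j$ has the sign of $w_j$, and the two notions of convexity agree. In particular, convexity is automatic when $I_{ij}\le1$. By (3), this sign is also that of $\det(C_i,C_{j-1},C_j,C_{j+1})$ when the two triangles at $ij$ are laid side by side, which expresses local convexity of the circle polyhedron.

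The packing $r'$ gives a second flower $y$ at $i$, with the same $e$ and $\gamma$.

### The displacement of a triangle

There is a unique $o_T\in\mathbb R^{3,1}$ with

$$\langle o_T,o_T\rangle=-1,\qquad \langle C_m,o_T\rangle=-\cot r'_m\ \ (m=i,j,k),\qquad \det(C_i,C_j,C_k,o_T)>0 .$$

Indeed, write $o_T=-\cot r_i'\,C_i+q/\sin r_i'$ with $q\in C_i^\perp$. The conditions become those of Lemma 2 for the corner of $T$ at $i$. If $d$ is the displacement $d_j$ of that corner, then

$$R_T:=-\langle o,o_T\rangle=\frac{\cosh d-\cos r_i\cos r_i'}{\sin r_i\sin r_i'}\ge1. \tag{8}$$

Equality forces $r_i=r_i'$. The number $R_T$ depends only on $T$, and (8) holds at each of its three vertices.

### Counting maximal triangles

Assume $r\ne r'$, so that $\max_TR_T>1$. Call $T$ *maximal* if it attains this maximum. For a maximal triangle write

$$o_T=\lambda o+c_iC_i+c_jC_j+c_kC_k .$$

Since $R_T>1$, we have $(c_i,c_j,c_k)\neq0$. Give the corner at $i$ the weight

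- $1$ if $c_jc_k>0$;
- $\tfrac12$ if exactly one of $c_j,c_k$ is zero;
- $0$ otherwise.

Every maximal triangle has total weight at least $1$. If no coefficient vanishes, two have the same sign. Otherwise two corners have weight $\frac12$.

Let $W\neq\emptyset$ be the set of vertices at which some maximal triangle has a corner of positive weight. Consider such a corner, at $i$. By (8), it maximizes $d$ among the corners at $i$. Projection to $C_i^\perp$ gives

$$\frac{q}{\sin r_i'}=\frac{\lambda p}{\sin r_i}+c_jX_j+c_kX_k ,$$

with $c_jc_k\ge0$ and $(c_j,c_k)\ne0$. In particular $q\ne p$, so Lemma 3 applies. It shows that $a_i=2\pi$ and that all corners at $i$ have the same point $q$ in the development. By (8), all triangles at $i$ are maximal.

The corners at $i$ form sectors, each of angle less than $\pi$, which tile $p^\perp$. Consider the line spanned by the projection of $q$ to $p^\perp$. A corner has weight $1$ if this line meets the interior of its sector, weight $\frac12$ if the line contains a boundary ray of the sector, and weight $0$ otherwise. Each of the two rays of the line contributes $1$, so the total weight at $i$ is exactly $2$.

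Summing the weights gives $|F_W|\le2|W|$. By Lemma 4,

$$|V\setminus W|\le2 .$$

Since $a_i=2\pi$ on $W$, at most two cone angles are less than $2\pi$. This proves part 1.

For part 2, we may again assume $r\ne r'$. Both surfaces are round spheres, so all triangles can be placed simultaneously. The vector $o_T$ is unchanged across every edge with an endpoint in $W$, hence across all edges but at most one. The dual graph stays connected when one edge is deleted, so $o_T$ is independent of $T$.

Choose $g\in SO^+(3,1)$ with $go_T=o$. The discs $gC_i$ have radii $r_i'$ and inversive distances $I$, and their centres span positively oriented triangles. They therefore agree with the second packing up to a rotation. ∎

## 4. Proof of Theorem B

We use three known facts.

**(F1)** [LT] If a spherical cone metric on $S^2$ has at least three cone points, all of angle less than $2\pi$, then $2\pi-a_i<\sum_{j\ne i}(2\pi-a_j)$ for each $i$.

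**(F2)** [T, CdV] A Euclidean tangent packing with cone angles $a_i>0$ exists if $\sum_Va_i=\pi|F|$ and $\sum_Wa_i<\pi|F_W|$ for every nonempty proper $W\subset V$.

**(F3)** [BBI, Ch. 10] A closed spherical cone surface with cone angles at most $2\pi$ is an Alexandrov space of curvature at least $1$. By Toponogov's theorem, in a triangle of shortest paths, the distance from a vertex to a point of the opposite side is at least the corresponding distance in the spherical comparison triangle. By Bishop–Gromov, a ball of radius $t\le\pi$ contains at least the fraction $(1-\cos t)/2$ of the total area.

Every $r\in\Omega$ is monotone, because $r_i+r_j<\pi$. It is strictly convex, because $e_j=0$ and $\gamma_j=2$. So the map in Theorem B is injective by Theorem A. Its image lies in $\mathcal P$ by Gauss–Bonnet and (F1). The inequalities defining $\mathcal P$ force at least three coordinates to be less than $2\pi$.

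**Lemma 5.** *Suppose $r^\nu\in\Omega$ have cone angles $a^\nu\le2\pi$, with $a^\nu\to a\in\mathcal P$. Then a subsequence of $r^\nu$ converges in $\Omega$.*

*Proof.* Pass to a limit $r\in[0,\pi]^V$. We exclude the two possible degenerations.

*First, suppose $r_i+r_j+r_k=\pi$ for some triangle.* Let $r_i$ be the largest of the three radii.

In any face, the three discs have disjoint interiors, and the side opposite a vertex is covered by the other two discs. So on the $\nu$-th surface the open balls $B(m,r_m^\nu)$, $m\in V$, are disjoint and have areas $a_m^\nu(1-\cos r_m^\nu)$. In particular, edges are shortest paths.

Let $x^\nu$ be the point of the edge $jk$ at distance $r_k^\nu$ from $j$. Its distance $\delta^\nu$ from $i$ within the triangle satisfies $\delta^\nu\ge r_i^\nu$ and

$$\cos\delta^\nu\,\sin(r_j^\nu+r_k^\nu)=\cos(r_i^\nu+r_j^\nu)\sin r_j^\nu+\cos(r_i^\nu+r_k^\nu)\sin r_k^\nu .$$

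Thus $\delta^\nu\to\pi$. This follows from the inequality if $r_i=\pi$, and from the equation otherwise.

By (F3), the distance from $i$ to $x^\nu$ on the surface is at least $\delta^\nu$. So the balls $B(i,r_i^\nu)$ and $B(x^\nu,\delta^\nu-r_i^\nu)$ are disjoint. Adding their areas, using (F3) and passing to the limit gives

$$A(a)\ge a_i(1-\cos r_i)+A(a)\,\frac{1+\cos r_i}{2}.$$

Since $r_i\ge\pi/3$, this says $A(a)\ge2a_i$, contrary to $a\in\mathcal P$.

*Second, suppose $Z=\{i:r_i=0\}$ is nonempty.* In a triangle with radii $\rho_1,\rho_2,\rho_3$ and semiperimeter $\rho=\rho_1+\rho_2+\rho_3$, the angle $\beta_1$ at the first vertex and the area satisfy

$$\tan^2\frac{\beta_1}2=\frac{\sin\rho_2\sin\rho_3}{\sin\rho_1\sin\rho},\qquad \tan^2\frac{\text{area}}4=\tan\frac\rho2\prod_{m=1}^3\tan\frac{\rho_m}2 .$$

All limiting semiperimeters are less than $\pi$. So in each triangle of $F_Z$, the area and the angles at vertices outside $Z$ tend to zero. Hence

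$$\pi|F_Z|=\sum_{i\in Z}a_i\le2\pi|Z| .$$

Lemma 4 gives $|V\setminus Z|\le2$, so $F_Z=F$. Then the total area tends to zero, contrary to $A(a)>0$. ∎

Let $U\subset\Omega$ be the open set where all $a_i<2\pi$, and let $\mathcal P^\circ=\mathcal P\cap(0,2\pi)^V$.

The set $U$ is nonempty. The constant angles $a_i=\pi|F|/|V|<2\pi$ satisfy the hypotheses of (F2): use Lemma 4 when $|V\setminus W|\ge3$, and $F_W=F$ otherwise. A sufficiently small multiple of the resulting Euclidean radii lies in $U$.

By injectivity and invariance of domain, $a(U)$ is open. By Lemma 5, it is closed in the convex set $\mathcal P^\circ$. So $a(U)=\mathcal P^\circ$. Every point of $\mathcal P$ is a limit of points of $\mathcal P^\circ$, so Lemma 5 gives surjectivity onto $\mathcal P$. Lemma 5 and injectivity also give continuity of the inverse. ∎

## 5. Proof of Theorem C

Put $u_i=\log s_i$. For a nondegenerate triangle, let $J=\partial\alpha/\partial u$ be the Jacobian of its three angles. Guo [G] proved the following for $I\ge0$, and Xu [X] proved it under (S).

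**(J)** *$J$ is symmetric. It is negative definite in the hyperbolic case. It is negative semidefinite with kernel $\mathbb R(1,1,1)$ in the Euclidean case.*

**Property (J) also holds for every monotone triangle.** (Compare Glickenstein [Gl] for the Euclidean case.) Fix the three lengths. Regard $x_i=r_i^2$, respectively $x_i=\cosh r_i$, as parameters that determine $I$. We have $J=(\partial\alpha/\partial l)(\partial l/\partial u)$, where the derivatives are taken at fixed $I$ and

$$\frac{\partial l_{ij}}{\partial u_i}=\frac{l_{ij}^2+x_i-x_j}{2l_{ij}},\qquad\text{respectively}\qquad \frac{\partial l_{ij}}{\partial u_i}=\frac{x_i\cosh l_{ij}-x_j}{\sinh l_{ij}} .$$

Thus $J$ is affine in $x$. It is symmetric for all small radii, where $I\ge0$, and hence for all $x$.

The monotone parameters form a convex set containing small equal radii. On this set, with each side indexed by the opposite vertex, the $3\times3$ matrix $\partial l/\partial u$ has zero diagonal and positive off-diagonal entries. So it is invertible. Therefore $J$ has constant rank on this set, and hence constant signature. The Euclidean kernel contains $(1,1,1)$ by scale invariance. This proves the claim.

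Now let $u,u'$ be balanced packings with the same cone angles, and put $u^t=(1-t)u+tu'$. The balance conditions read $|u_i-u_j|<-\log|I_{ij}|$ on the relevant edges with $I_{ij}<0$, so they hold for every $u^t$.

These conditions imply monotonicity in the triangles where (S) fails. This is immediate in the Euclidean case. In the hyperbolic case, monotonicity means $\tanh r_i+I_{ij}\tanh r_j>0$, and $\tanh r=2s/(1+s^2)$ gives

$$\tanh r_i/\tanh r_j\ge\min(1,s_i/s_j).$$

So (J) holds in every triangle at every time when that triangle is nondegenerate.

All lengths along the path are positive, since $I>-1$. Following Luo [L], extend the angles continuously to all positive length triples: when a triangle inequality fails, the angle opposite the longest side is $\pi$ and the others are $0$. Put

$$f_T(t)=\sum_{m\in T}\alpha^T_m(u^t)\,(u'_m-u_m).$$

The lengths are real analytic in $t$. So $[0,1]$ splits into finitely many intervals, on the interior of each of which either (J) applies or the angles are constant. Hence $f_T$ is nonincreasing. Moreover $f_T(1)<f_T(0)$ unless $(u'-u)|_T$ lies in the kernel of $J$ at $t=0$.

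Equality of the cone angles gives $\sum_Tf_T(1)=\sum_Tf_T(0)$. So on every triangle $u'-u$ is zero in the hyperbolic case and constant in the Euclidean case. Since $\Sigma$ is connected, the theorem follows. ∎

## 6. The hypotheses are needed

**Convexity.** On the tetrahedron take $I_{12}=I_{34}=5$ and $I=1$ on the other edges. Give all circles the radius $\rho\in(0,\pi/6)$. These packings are monotone. The four faces are congruent, with sides $2\rho$, $2\rho$ and $2\arcsin(\sqrt3\sin\rho)$.

Every cone angle equals $\pi$ plus the area of a face. That area is less than $\pi/2$, and it tends to $0$ at both ends of the interval. So two different values of $\rho$ give the same cone angles, all less than $2\pi$.

**Monotonicity.** On the tetrahedron take $I\equiv0$, $r_2=r_3=r_4=\pi/2$, and any $r_1\in(0,\pi/2)$. All edges have length $\pi/2$ and all cone angles equal $3\pi/2$, whatever $r_1$ is.

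Here $\partial l_{jk}/\partial r_j=\sin r_j\cos r_k\ge0$. In an octant, the differential of an angle equals that of the opposite side, so these packings are convex. Thus strict monotonicity cannot even be relaxed to weak monotonicity.

**Three cone points.** Cut the regular octahedral tangent packing into four lunes between two opposite vertices, and glue three of them together. The result has exactly two cone points, both of angle $3\pi/2$. Small Möbius dilations fixing the poles change the radii and preserve the cone angles.

**The bound $2\pi$.** Lift the octahedral packing to the $(\mathbb Z/2)^2$-cover $S^2\to S^2$ branched over three vertices. The lift is monotone and strictly convex, and has six cone points of angle $4\pi$. Small Möbius deformations of the base change the radii and preserve the cone angles.

**Balance.** That rigidity can fail for overlaps greater than $\pi/2$ is noted in [BB]. To see that our threshold is sharp, take the Euclidean tetrahedron with $I\equiv-c$, where $0<c<1$, and $r_2=r_3=r_4=1$. Then $l_{1j}^2=(r_1-c)^2+1-c^2$, so $r_1=c+\varepsilon$ and $r_1=c-\varepsilon$ give the same metric. For small $\varepsilon>0$ the first packing is balanced, and the second misses the balance inequality by $\varepsilon$.
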